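\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[subsection]{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Fpbar}{\overline{\F}_p}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Large ranks over function fields without Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ulmer proved the conjecture of Birch and Swinnerton-Dyer for the curve
$y^2+xy=x^3-t^d$ over $\F_q(t)$, and found its rank when $d$ divides
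$p^n+1$. We give a short proof of his rank theorem, including the
conjecture, in every characteristic. An explicit parametrization of the
associated surface yields the conjecture and the rank over $\Fpbar(t)$.
Complex conjugation then determines how Frobenius acts on the
Mordell--Weil group. The proof uses neither character sums nor Tate's
theorem on homomorphisms of abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
How large can the rank of an elliptic curve over $\F_p(t)$ be? Tate and
Shafarevich \cite{TS67} showed that there is no bound, using twists of a
constant curve. The first examples with nonconstant $j$-invariant were
Ulmer's curves \cite{Ulm02}
\begin{equation}\label{eq:E}
E=E_d:\qquad y^2+xy=x^3-t^d .
\end{equation}

\subsection{}
Ulmer's proof has three substantial parts. The first is the Tate
conjecture for Fermat surfaces, which rests on their domination by
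products of curves \cite{SK79} and on Tate's theorem on homomorphisms of
abelian varieties. The second is a close comparison between the elliptic
surface of $E$ and a quotient of a Fermat surface. The third is the
computation of a zeta function in terms of Gauss sums, and the evaluation
of those sums.

Later work offers substitutes for the last two parts. The $L$-functions
of such curves can be computed directly from character sums (see
\cite{Gri17} for a close relative of $E$). Alternatively, a parity
argument with conductors forces many zeros at $s=1$ \cite{Ulm07,Ulm11}.
Both routes still need the first part to turn zeros into points. For the
Legendre curve there is an elementary argument with explicit points
\cite{Ulm14}, but we know of no analogue of it for \eqref{eq:E}.

This note dispenses with all three parts and proves the main result of
\cite{Ulm02}, Theorem~9.2 there, in full.

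\begin{thm}[Ulmer]\label{thm:main}
Let $q$ be a power of a prime $p$, and suppose that $d$ divides $p^n+1$
for some $n\ge1$. The curve \eqref{eq:E} over $\F_q(t)$ has nonconstant
$j$-invariant, satisfies the conjecture of Birch and Swinnerton-Dyer, and
has
\[
\rk E(\F_q(t))=\sum_{e\mid d,\ e\nmid 6}\frac{\phi(e)}{o_e(q)}
+\varepsilon_2+\varepsilon_3 .
\]
Here $\phi$ is Euler's function, $o_e(q)$ is the multiplicative order of
$q$ modulo $e$, and
\[
\varepsilon_2=\begin{cases}
1&\text{if $2\mid d$ and $4\mid q-1$,}\\
0&\text{otherwise,}\end{cases}
\qquad
\varepsilon_3=\begin{cases}
0&\text{if $3\nmid d$,}\\
1&\text{if $3\mid d$ and $3\nmid q-1$,}\\
2&\text{if $3\mid d$ and $3\mid q-1$.}\end{cases}
\]
\end{thm}

\begin{rems}\label{rems}\mbox{}
\begin{enumerate}
\item For $d=p^n+1$ and $q=p$ the rank is at least $(p^n-1)/2n$, except
when $n=1$ and $p\equiv11\pmod{12}$, where it equals $(p-3)/2$; see
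\ref{ss:special}. The bound appears without this exception in
\cite[Theorem~1.5]{Ulm02}, but the exception is forced by the exact
formula of that paper: for $p=11$ and $d=12$ the rank is $4$.
\item We quote only general facts: Tate's algorithm, the Euler number and
Shioda--Tate formulas for an elliptic surface, the basic formalism of
$\ell$-adic cohomology, and the equivalence of the conjecture of Birch and
Swinnerton-Dyer with the Tate conjecture. Nothing about Fermat surfaces,
and no result of \cite{Ulm02}, is assumed.
\end{enumerate}
\end{rems}

\subsection{}
The proof uses the hypothesis on $d$ twice. Its geometric use is that a
change of variables makes the elliptic surface of $E$ unirational. Hence
all of $H^2$ is algebraic, which gives the conjecture and the rank over
$\Fpbar(t)$ at once.

Its arithmetic use is in the descent to $\F_q(t)$. Comparing the ranks for
the divisors of $d$ shows that $t\mapsto\zeta t$ splits
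$E(\Fpbar(t))\otimes\C$ into eigenspaces of dimension at most one.
Frobenius permutes these lines, and we must find the scalar by which it
acts after going around an orbit. Because $-1$ is a power of $p$ modulo
$d$, half of a circuit carries a nonreal line to its complex conjugate.
So the scalar has the form $\lambda\bar\lambda$. It is also a root of
unity, and therefore it is $1$.

\subsection{}
The geometric ideas are Shioda's. He showed in \cite{Shi74} that Fermat
surfaces of degree $p^n+1$ are unirational, and that unirational surfaces
have algebraic $H^2$. In \cite{Shi86} he covered surfaces defined by four
monomials by Fermat surfaces, and obtained large ranks over $\Fpbar(t)$.
Proposition~\ref{prop:uni} combines variants of his two substitutions, and
Lemma~\ref{lem:shioda} is his. The closest precedent for the descent is
Ulmer's lemma on self-dual Frobenius orbits in cohomology
\cite[Proposition~2.1]{Ulm07}; Lemma~\ref{lem:conj} is a Mordell--Weil
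counterpart of its one-dimensional case. Darmon \cite{Dar04} had earlier
linked the ranks of these curves to dihedral symmetry, and ranks are
counted by Galois orbits in \cite[\S4]{Ulm14}. What we add is the
observation that the geometric ranks, with one visible point, already
determine the rank over every $\F_q(t)$.

\section{Invariants of $E$}

\subsection{}
From now on $k=\Fpbar$ and $d\mid p^n+1$. In particular $p\nmid d$. Every
divisor $e$ of $d$ satisfies the same hypothesis, so our results about
$E_d$ also apply to $E_e$. Let $\EE_0\to\PP^1$ be the smooth, projective,
relatively minimal elliptic surface over $\F_q$ with generic fiber $E$,
and let $\EE$ be its base change to $k$. Write $m_\nu$ for the number of
components of the fiber of $\EE$ over $\nu\in\PP^1(k)$.

\subsection{}
Equation \eqref{eq:E} has $c_4=1$ and $\Delta=t^d(1-432t^d)$. Thus
$j=1/\Delta$ is nonconstant. As $c_4$ is a unit, the equation is minimal
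at each finite $\nu$, with fiber of type $I_{\ord_\nu\Delta}$. The nonzero
roots of $\Delta$ are simple, so $m_0=d$ and $m_\nu=1$ for
$\nu\ne0,\infty$.

\subsection{}
Write $d=6a-b$ with $0\le b\le5$. The substitution $t=1/s$, $x=t^{2a}x'$,
$y=t^{3a}y'$ gives
\[
y'^2+s^ax'y'=x'^3-s^b,
\]
with discriminant $s^{12a}\Delta(1/s)$. Tate's algorithm \cite{Tat75} at
$s=0$ needs no further change of coordinates, and it stops as follows.
\[
\begin{array}{c|l|c|c}
b&\text{deciding condition}&\text{type}&m_\infty\\ \hline
0&y'^2=x'^3-1\text{ is smooth}&I_0&1\\
1&\ord_s(a_6)=1&II&1\\
2&\ord_s(4a_6)=2&IV&3\\
3&T^3-1\text{ is separable}&I_0^*&5\\
4&T^2+1\text{ is separable}&IV^*&7\\
5&\ord_s(a_6)=5&II^*&9
\end{array}
\]
Here $a_6=-s^b$. The conditions hold in every characteristic, because
$\gcd(b,6)=\gcd(d,6)$ is prime to $p$. So this equation is minimal too,
and $m_\infty=2b-1$ for $b>0$.

\subsection{}
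We use two standard facts about an elliptic surface with a section and a
singular fiber, valid in all characteristics \cite[\S6]{SS10}. First, its
$\ell$-adic Euler number is the degree of the minimal discriminant. For
$\EE$ this gives
\begin{equation}\label{eq:euler}
\sum_i(-1)^i\dim H^i(\EE,\Q_\ell)=12a,
\end{equation}
where $\ell\ne p$ is a fixed prime. Second, the group $E(k(t))$ is
finitely generated, and its rank is
$\rk\NS(\EE)-2-\sum_\nu(m_\nu-1)$ (the Shioda--Tate formula). For $\EE$
this gives
\begin{equation}\label{eq:ST}
\rk E(k(t))=\rk\NS(\EE)-d-m_\infty .
\end{equation}

\section{A parametrization of $\EE$}

\begin{prop}\label{prop:uni}
The surface $\EE$ is unirational: its function field $k(\EE)=k(x,y,t)$
lies in a field generated over $k$ by two elements.
\end{prop}

\begin{proof}
Put $r=p^n$ and $N=r+1$. In an algebraic closure of $k(\EE)$ choose
$x_0,\dots,x_3$ with
\[
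x_0^N=y^2,\qquad x_1^N=-xy,\qquad x_2^N=t^d,\qquad x_3^N=x^3 .
\]
Equation \eqref{eq:E} says that $x_0^N-x_1^N+x_2^N-x_3^N=0$. Moreover
\[
x=\Bigl(\frac{x_0x_3}{x_1^2}\Bigr)^N,\qquad
y=-\Bigl(\frac{x_0^2x_3}{x_1^3}\Bigr)^N,\qquad
t^d=\Bigl(\frac{x_0^3x_2x_3^2}{x_1^6}\Bigr)^N .
\]
Since $d\mid N$ and $k$ contains the $d$-th roots of unity, $x$, $y$ and
$t$ all lie in the field generated over $k$ by the ratios $x_i/x_j$.

We have $x_0\ne x_1$, as $y^2+xy\ne0$. So there are $u,v,w$ in the
algebraic closure with
\[
[x_0:x_1:x_2:x_3]=[u+1:u:v+w^r:v],
\]
and then $k(\EE)\subset k(u,v,w)$. The relation among the $x_i$ becomes
\[
(u^r+u+1)+(v^rw^r+vw^{r^2}+w^{r^2+r})=0 .
\]
In terms of $z=u+vw$, this is linear in $v$:
\[
(w-w^{r^2})\,v=z^r+z+1+w^{r^2+r}.
\]
If $w=w^{r^2}$, then $w$ lies in $k$, and by this equation so does $z$.
That would give $k(\EE)\subset k(v)$, which is impossible for a surface.
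Hence $v$ and $u=z-vw$ lie in $k(z,w)$, and $k(\EE)\subset k(z,w)$.
\end{proof}

\section{The Tate conjecture}

\begin{lemma}[Shioda]\label{lem:shioda}
Let $X$ be a smooth projective unirational surface over $k$. Then
$H^1(X,\Q_\ell)=H^3(X,\Q_\ell)=0$, and the cycle class map
$\NS(X)\otimes\Q_\ell\to H^2(X,\Q_\ell(1))$ is an isomorphism.
\end{lemma}

\begin{proof}
Resolving a dominant rational map $\PP^2\dashrightarrow X$ gives a
surjective morphism $g:Y\to X$, where $Y$ is obtained from $\PP^2$ by
blowing up points. On cohomology $g_*g^*$ is multiplication by $\deg g$,
whether or not $g$ is separable. So $g_*$ is surjective. Now $Y$ has no odd
cohomology, and $H^2(Y,\Q_\ell(1))$ is spanned by the classes of a line
and of the exceptional curves. Since $g_*$ takes divisor classes to divisor
classes, the same two properties pass to $X$: odd cohomology vanishes, and
divisors span $H^2$. Finally, the cycle class map is injective for every
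smooth projective surface.
\end{proof}

\subsection{}\label{ss:BSD}
For any elliptic curve $E$ over $K=\F_q(t)$, with minimal elliptic surface
$\EE_0$ over $\F_q$, one has
\[
\ord_{s=1}L(E/K,s)-\rk E(K)=-\ord_{s=1}\zeta(\EE_0,s)-\rk\NS(\EE_0).
\]
Here $\NS(\EE_0)$ is the Galois-invariant part of $\NS(\EE)$. The Tate
conjecture asserts that the right side vanishes. When it does, the
Tate--Shafarevich group is finite, and the Birch and Swinnerton-Dyer
formula for the leading coefficient holds as well. See
\cite{Tat66,Mil75,KT03}, or the exposition in \cite[Lecture~3]{Ulm11}.

\begin{prop}\label{prop:geom}\mbox{}
\begin{enumerate}
\item The rank of $E(k(t))$ is $d-1$ if $6\nmid d$, and $d-3$ if
$6\mid d$.
\item The conjecture of Birch and Swinnerton-Dyer holds for $E$ over
$\F_q(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:shioda} applies to $\EE$ by Proposition~\ref{prop:uni}.
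With \eqref{eq:euler} it gives $\rk\NS(\EE)=12a-2=2d+2b-2$. By
\eqref{eq:ST} the rank of $E(k(t))$ is $d+2b-2-m_\infty$. This is $d-1$
for $b>0$ and $d-3$ for $b=0$, which proves (1).

The lemma and the Lefschetz trace formula also give
\[
\zeta(\EE_0,s)^{-1}=(1-q^{-s})(1-q^{2-s})
\det\bigl(1-q^{1-s}\Fr\mid\NS(\EE)\otimes\Q_\ell\bigr),
\]
where $\Fr$ is the geometric Frobenius of $\F_q$. The group $\NS(\EE)$ is
generated by finitely many divisors, each defined over a finite field. So
$\Fr$ acts on it with finite order, hence semisimply. The order of the
pole at $s=1$ is therefore the rank of the invariants, and (2) follows
from \ref{ss:BSD}.
\end{proof}

\section{The action of Frobenius}

\subsection{}
Fix a primitive $d$-th root of unity $\zeta\in k$, and define two
automorphisms of $k(t)$. The first, $\sigma$, fixes $k$ and sends $t$ to
$\zeta t$. The second, $F$, fixes $t$ and sends $c\in k$ to $c^{1/p}$.
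They satisfy $\sigma F=F\sigma^p$. Both fix the coefficients of
\eqref{eq:E}, so they act on $E(k(t))$ and on
\[
V=E(k(t))\otimes\C .
\]
The action of $F$ on $V$ has finite order, since a finite set of
generators of $E(k(t))$ involves only finitely many constants.

Put $\omega=\exp(2\pi\sqrt{-1}/d)$. For $i\in\Z/d\Z$, let $V_i$ be the
$\omega^i$-eigenspace of $\sigma$. Complex conjugation acts on $V$ through
the factor $\C$ and commutes with $\sigma$ and $F$. Thus
\[
V=\bigoplus_iV_i,\qquad F(V_i)=V_{pi},\qquad \overline{V_i}=V_{-i}.
\]
By the order of $i$ we mean its order in the additive group $\Z/d\Z$.

\begin{lemma}\label{lem:mult}
If $i$ has order $1$ or $6$, then $V_i=0$. Otherwise $\dim V_i=1$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\sigma$ has rational coefficients, so
$\dim V_i$ depends only on the order $c$ of $i$. Call it $\delta(c)$. For
$e\mid d$ the fixed field of $\sigma^e$ is $k(t^{d/e})$. Over this field
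$E$ is the curve $E_e$ in the variable $t^{d/e}$. Counting the invariants
of $\sigma^e$ in $V$ by Proposition~\ref{prop:geom}(1), we find
\[
\sum_{c\mid e}\phi(c)\,\delta(c)=
\begin{cases}e-1&\text{if }6\nmid e,\\ e-3&\text{if }6\mid e.\end{cases}
\]
These equations determine $\delta$ recursively. The stated values satisfy
them, because $\sum_{c\mid e}\phi(c)=e$, $\phi(1)=1$ and $\phi(6)=2$.
\end{proof}

\begin{lemma}\label{lem:conj}
If $i$ has order $e>2$ and $p^ji=i$, then $F^j$ is the identity on $V_i$.
\end{lemma}

\begin{proof}
We may assume that $V_i$ is a line, spanned by $v$. The cyclic subgroup of
$(\Z/e\Z)^\times$ generated by $p$ contains $p^n=-1$, an element of order
two. So this subgroup has even order $2h$, with $p^h\equiv-1\pmod e$ and
$2h\mid j$. Now $F^hv$ lies in $V_{-i}=\C\bar v$, say
$F^hv=\lambda\bar v$. Then
\[
F^{2h}v=\lambda\,\overline{F^hv}=\lambda\bar\lambda\,v .
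\]
As $F$ has finite order, the nonnegative real number $\lambda\bar\lambda$
is a root of unity. Hence it is $1$.
\end{proof}

Only the index of order two remains.

\begin{lemma}\label{lem:two}
If $d$ is even, then $V_{d/2}$ is spanned by the point
$P=(0,\sqrt{-1}\,t^{d/2})$.
\end{lemma}

\begin{proof}
We have $\sigma P=(0,-\sqrt{-1}\,t^{d/2})=-P$, so by Lemma~\ref{lem:mult}
it suffices to show that $P$ has infinite order. Taking $t^{d/2}$ as the
variable, we may assume $d=2$. Put $\xi=y/x$ and $\tau=t/x$. Then
\[
x=\xi^2+\xi+\tau^2,\qquad y=\xi x,\qquad t=\tau x .
\]
So the coordinate ring $k(t)[x,y,1/x]$ of $E\setminus\{O,P,-P\}$ is a ring
of fractions of the polynomial ring $k[\xi,\tau]$, and it has unique
factorization. Every divisor on $E$ over $k(t)$ is therefore equivalent to
one supported on $\{O,P,-P\}$. Thus $P$ generates $E(k(t))$, which has
rank $1$ by Proposition~\ref{prop:geom}(1).
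\end{proof}

\section{The rank of $E$}

\subsection{}
Write $q=p^f$. The fixed field of $F^f$ in $k(t)$ is $\F_q(t)$, so the
rank of $E(\F_q(t))$ is the dimension of the invariants of $F^f$ in $V$.
This operator permutes the $V_i$ according to multiplication by $q$. The
indices of order $e$ form $\phi(e)/o_e(q)$ orbits, each of length
$o_e(q)$. An invariant vector supported on the orbit of $i$ is determined
by its component in $V_i$, and that component can be any vector fixed by
$F^{f o_e(q)}$.

By Lemmas~\ref{lem:mult} and~\ref{lem:conj}, an orbit contributes nothing
if $e=1$ or $6$, and contributes one dimension if $e\notin\{1,2,6\}$. By
Lemma~\ref{lem:two}, the orbit with $e=2$ contributes one dimension if
$\sqrt{-1}\in\F_q$, and nothing otherwise. Hence
\begin{equation}\label{eq:rank}
\rk E(\F_q(t))=\varepsilon_2+
\sum_{e\mid d,\ e\notin\{1,2,6\}}\frac{\phi(e)}{o_e(q)} .
\end{equation}
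The term $e=3$, when present, is $2/o_3(q)=\varepsilon_3$. The
$j$-invariant was computed in Section~2, and the conjecture of Birch and
Swinnerton-Dyer is Proposition~\ref{prop:geom}(2). So
Theorem~\ref{thm:main} is proved. \qed

\subsection{}\label{ss:special}
Finally let $d=p^n+1$. If $\F_q$ contains $\F_{p^{2n}}$, then
\eqref{eq:rank} equals the rank over $k(t)$, namely $p^n$ for $6\nmid d$
and $p^n-2$ for $6\mid d$.

Now take $q=p$, so that $o_e(p)\le2n$ for every $e\mid d$. If $6\nmid d$,
then \eqref{eq:rank} is at least $(d-2)/2n=(p^n-1)/2n$. If $6\mid d$, the
term $e=3$ is at least $1$, so \eqref{eq:rank} is at least $1+(d-6)/2n$.
This gives the same bound once $n\ge2$. In the remaining case $n=1$ and
$p\equiv5\pmod6$. Then $o_e(p)=2$ for all $e\mid d$ with $e>2$, and the
rank is exactly $(p-3)/2+\varepsilon_2$. This is $(p-1)/2$ for
$p\equiv5\pmod{12}$ and $(p-3)/2$ for $p\equiv11\pmod{12}$, as stated in
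Remark~\ref{rems}(1).

\begin{thebibliography}{Ulm02}

\bibitem[Dar04]{Dar04}
H.~Darmon, Heegner points and elliptic curves of large rank over function
fields, in \emph{Heegner Points and Rankin $L$-Series}, MSRI Publ.
\textbf{49}, Cambridge Univ. Press, 2004.

\bibitem[Gri17]{Gri17}
R.~Griffon, Explicit $L$-functions and a Brauer--Siegel theorem for
Hessian elliptic curves, arXiv:1709.02761.

\bibitem[KT03]{KT03}
K.~Kato and F.~Trihan, On the conjectures of Birch and Swinnerton-Dyer in
characteristic $p>0$, \emph{Invent. Math.} \textbf{153} (2003), 537--592.

\bibitem[Mil75]{Mil75}
J.~S. Milne, On a conjecture of Artin and Tate, \emph{Ann. of Math.}
\textbf{102} (1975), 517--533.

\bibitem[SS10]{SS10}
M.~Sch\"utt and T.~Shioda, Elliptic surfaces, in \emph{Algebraic Geometry
in East Asia, Seoul 2008}, Adv. Stud. Pure Math. \textbf{60} (2010),
51--160.

\bibitem[Shi74]{Shi74}
T.~Shioda, An example of unirational surfaces in characteristic $p$,
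\emph{Math. Ann.} \textbf{211} (1974), 233--236.

\bibitem[Shi86]{Shi86}
T.~Shioda, An explicit algorithm for computing the Picard number of
certain algebraic surfaces, \emph{Amer. J. Math.} \textbf{108} (1986),
415--432.

\bibitem[SK79]{SK79}
T.~Shioda and T.~Katsura, On Fermat varieties, \emph{T\^ohoku Math. J.}
\textbf{31} (1979), 97--115.

\bibitem[Tat66]{Tat66}
J.~Tate, On the conjectures of Birch and Swinnerton-Dyer and a geometric
analog, \emph{S\'eminaire Bourbaki} \textbf{9}, Exp.~306 (1966), 415--440.

\bibitem[Tat75]{Tat75}
J.~Tate, Algorithm for determining the type of a singular fiber in an
elliptic pencil, in \emph{Modular Functions of One Variable IV}, Lecture
Notes in Math. \textbf{476} (1975), 33--52.

\bibitem[TS67]{TS67}
J.~Tate and I.~R. Shafarevich, The rank of elliptic curves, \emph{Dokl.
Akad. Nauk SSSR} \textbf{175} (1967), 770--773.

\bibitem[Ulm02]{Ulm02}
D.~Ulmer, Elliptic curves with large rank over function fields,
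\emph{Ann. of Math.} \textbf{155} (2002), 295--315.

\bibitem[Ulm07]{Ulm07}
D.~Ulmer, $L$-functions with large analytic rank and abelian varieties
with large algebraic rank over function fields, \emph{Invent. Math.}
\textbf{167} (2007), 379--408.

\bibitem[Ulm11]{Ulm11}
D.~Ulmer, Elliptic curves over function fields, in \emph{Arithmetic of
$L$-functions}, IAS/Park City Math. Ser. \textbf{18} (2011), 211--280.

\bibitem[Ulm14]{Ulm14}
D.~Ulmer, Explicit points on the Legendre curve, \emph{J. Number Theory}
\textbf{136} (2014), 165--194.

\end{thebibliography}

\end{document}
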